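\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\U}{\mathrm U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\mgl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\T}{\otimes}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bK}{\mathbf K}
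\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Truncated Grassmannians for arbitrary Schubert varieties]
{Truncated Grassmannians for arbitrary Schubert varieties: polytopes, bases, and a Littlewood--Richardson rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cyclic tensor products of quotients of a wedge power $\bigwedge^d\bC^n$ by arbitrary opposite Demazure modules. These products are dual to the homogeneous components of the coordinate rings of truncated Grassmannians attached to arbitrary collections of Schubert varieties. We construct monomial bases labeled by the integer points of explicit unions of poset polytopes, and we show that all these modules are compatible with the canonical basis. When each Schubert variety is given by one rank condition, a single polytope suffices and we also find the defining relations. The case of parabolic-invariant Schubert varieties is due to Feigin and Makhlin. We also extend their truncated Cauchy formula to a truncated Littlewood--Richardson rule for products of different wedge powers.
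\end{abstract}

\maketitle

\section{Introduction}
A truncated representation is the quotient of a highest weight module by an opposite Demazure module. Such quotients describe blow-ups of flag varieties along Schubert subvarieties \cite{Fe26}, and their cyclic tensor products are dual to the homogeneous components of the resulting coordinate rings. Feigin and Makhlin \cite{FM26} found the characters and monomial bases of these products for the Schubert varieties in $\Gr_d(\bC^n)$ that are stable under the $d$-th opposite maximal parabolic subgroup. There are $\min(d,n-d)+1$ such varieties. In this paper we solve the problem for all $\binom nd$ Schubert varieties.

Fix $1\le d<n$ and put $V=\bC^n$. The module $V_{\om_d}=\ext^dV$ has the basis of wedge monomials $v_I$, $I\in\binom{[n]}d$. Let $\fn_-$ be the algebra of strictly lower triangular matrices. For $K\in\binom{[n]}{d}$, $K\neq[d]$, we set
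\[
V^K=V_{\om_d}/\U(\fn_-)v_K,
\]
and we let $V^\infty=V_{\om_d}$. The cyclic product $\odot$ of cyclic $\fn_-$-modules is the submodule of their tensor product generated by the product of the cyclic vectors. We study the modules
\[
V_\bK=V^{K_1}\odot\dots\odot V^{K_M},\qquad \bK=(K_1,\dots,K_M),
\]
with cyclic vectors $v_\bK$. Quotients of $V_{m\om_d}$ by proper opposite Demazure modules are of this form \cite[\S6.1]{FM26}, and hence so are their cyclic products.

The building blocks come from Schubert varieties given by one rank condition. For $a\in[n]$ put
\[
\deg_aI=\min(a,d)-|I\cap[a]|.
\]
For $0\le r\le\min(a,d)$, let $V^{a,r}$ be the quotient of $V_{\om_d}$ by the span of all $v_I$ with $\deg_aI>r$. Each $V^{a,r}$ is one of the modules $V^K$. A \emph{tuple} is a sequence $\tau=((a_1,r_1),\dots,(a_M,r_M))$ of such pairs. It defines the module $V_\tau=V^{a_1,r_1}\odot\dots\odot V^{a_M,r_M}$ with cyclic vector $v_\tau$. To a collection $\bK$ we attach the set of tuples $\cT(\bK)=\cT(K_1)\times\dots\times\cT(K_M)$, where
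\[
\cT(K)=\{(a,\deg_aK-1):\ \deg_aK>0\},\qquad \cT(\infty)=\{(n,0)\}.
\]

Let $P_d=[d+1,n]\times[d]$ with the product order. The matrix units $E_{i,j}$, $(i,j)\in P_d$, span the abelian radical $\fa_d\subset\fn_-$, and we write $E^\bs=\prod E_{i,j}^{s_{i,j}}$. Put
\[
Q_a=\{(i,j)\in P_d:\ j\le a<i\}.
\]
We define the polytope $X_\tau\subset\bR_{\ge0}^{P_d}$ by the inequalities
\begin{equation}\label{eq:X}
\sum_{\al\in P'}s_\al\le\sum_{k=1}^M\min\bigl(w(P'),\ r_k+w(P'\setminus Q_{a_k})\bigr)\quad\text{for all }P'\subset P_d,
\end{equation}
where $w$ denotes the width of a poset. Let $S_\tau$ be the set of integer points of $X_\tau$.

\begin{theoremA}\label{thm:A}
For every tuple $\tau$, the vectors $E^\bs v_\tau$, $\bs\in S_\tau$, form a basis of $V_\tau$. For every collection $\bK$, the vectors $E^\bs v_\bK$ with $\bs$ in $S_\bK=\bigcup_{\tau\in\cT(\bK)}S_\tau$ form a basis of $V_\bK$.
\end{theoremA}

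If all $a_k$ equal $d$, then $Q_{a_k}=P_d$ and we recover the polytopes and the basis theorem of \cite{FM26}, which in turn contain those of \cite{Fe24} and the case $m\om_d$ of \cite{FFL11}. Corollary~\ref{cor:tableaux} expresses the character of $V_\bK$ through rectangular tableaux.

Our second theorem describes the annihilators of the cyclic vectors. We view $A\in\fa_d$ as a matrix with entries labeled by $P_d$. Let $A^{(a)}$ be its submatrix on $P_d\setminus Q_a$, and set
\[
N_\tau(A)=\sum_{k=1}^M\min\bigl(\rk A,\ r_k+\rk A^{(a_k)}\bigr).
\]

\begin{theoremA}\label{thm:B}
For every $\bK$, the annihilator of $v_\bK$ in $\U(\fn_-)$ is spanned by a subset of Lusztig's canonical basis. For every tuple $\tau$, the annihilator of $v_\tau$ in $\U(\fn_-)$ is generated by the full weight spaces that it contains, and the annihilator of $v_\tau$ in $\U(\fa_d)$ is generated by the powers $A^{N_\tau(A)+1}$, $A\in\fa_d$.
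\end{theoremA}

Our third theorem allows different wedge powers. Fix $a\in[n-1]$ and write $V=V'\oplus V''$, the spans of the first $a$ and the last $n-a$ basis vectors. Let $\la$ be a partition with columns $n\ge d_1\ge\dots\ge d_M\ge1$. Choose integers $c_k\ge\max(0,d_k-a)$, and let $T_k$ be the quotient of $\ext^{d_k}V$ by the wedge monomials having more than $c_k$ indices larger than $a$. We write $\Sigma_\mu$ for the Schur functor and $\mu^t$ for the transposed partition. The Littlewood--Richardson coefficient $c^\la_{\mu,\nu}$ counts a set $\cB^\la_{\mu,\nu}$ of canonical basis elements for $\mgl_M$, and each such element $G$ has a Mirkovi\'c--Vilonen polytope $\Pol(G)\subset\bR^M$ \cite{An03,Ka10}. The definitions are given in Subsection~\ref{sec:LR}.

\begin{theoremA}\label{thm:C}
Let $\mu$ and $\nu$ be partitions with at most $M$ columns and with at most $a$ and $n-a$ rows, respectively. The multiplicity of $\Sigma_\mu V'\T\Sigma_\nu V''$ in $T_1\odot\dots\odot T_M$ is the number of $G\in\cB^\la_{\mu,\nu}$ such that $\nu^t+\Pol(G)$ contains an integer point $\eta$ with $\eta_k\le c_k$ for all $k$. No other irreducible $\mgl(V')\oplus\mgl(V'')$-modules occur.
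\end{theoremA}

For $d_1=\dots=d_M=a$ this is the truncated Cauchy formula of \cite{FM26}.

The proof in \cite{FM26} rests on the multiplicity-free action of $\mgl_d\oplus\mgl_{n-d}$, which reduces linear independence to the nonvanishing of single vectors. The same symmetry underlies the description of products of determinantal ideals in \cite{DCEP80}; the initial ideals of powers were computed in \cite{BC98}. Products of Borel-fixed ideals of maximal minors are treated in \cite{BBC15,BC17}. A general $V_\bK$ has no reductive symmetry beyond the torus, so we argue differently. We first treat a class of boundary tuples, whose polytopes have the Minkowski sum property. We then show that the dual of every $V_\tau$ is an intersection of duals of boundary modules. The canonical basis allows us to pass to leading monomials in these intersections and in their sums.

The theorems are sharp in several respects. The union in Theorem~\ref{thm:A} cannot be replaced by the dilates of one polytope, and truncated Grassmannians need not be projectively normal. The canonical basis statement of Theorem~\ref{thm:B} fails for unions of Schubert varieties, and also for Schubert varieties in the flag variety of $SL_3$. For flag varieties other than Grassmannians we obtain only Theorem~\ref{thm:C}; we do not determine the characters for arbitrary Schubert truncations there.

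Section~\ref{sec:prelim} fixes notation and recalls the canonical basis. Section~\ref{sec:polytopes} deals with the polytopes and Section~\ref{sec:boundary} with the boundary modules. The three theorems are proved in Section~\ref{sec:rep}. Section~\ref{sec:var} contains the geometric consequences and the counterexamples.

\section{Preliminaries}\label{sec:prelim}
The ground field is $\bC$. We do not assume $d\le n-d$. For a vector $x$ and a set of indices $J$, we write $x(J)=\sum_{i\in J}x_i$. The sum of all coordinates of $x$ is $|x|$, and $\one_J$ is the indicator vector of $J$.

\subsection{Lie algebras}
We write $U=\U(\fn_-)$ and $f_i=E_{i+1,i}$. The matrix unit $E_{i,j}$ has weight $\varepsilon_i-\varepsilon_j\in\bZ^n$, and $U_\be$ is the weight space of weight $\be$. Let $\fl_-$ be the subalgebra generated by the $f_i$ with $i\ne d$. Then $\fn_-=\fa_d\oplus\fl_-$ and $U=\U(\fa_d)\oplus U\fl_-$.

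For $I\in\binom{[n]}d$, put $I^+=I\setminus[d]$ and $I^-=[d]\setminus I$. These sets have equal size, and
\begin{equation}\label{eq:deg}
\deg_aI=|I^-\cap[a]|\ \text{ for }a\le d,\qquad \deg_aI=|I^+\setminus[a]|\ \text{ for }a\ge d.
\end{equation}
The submatrix $A^{(a)}$ consists of the columns $j>a$ if $a\le d$, and of the rows $i\le a$ if $a\ge d$.

\subsection{Coefficient spaces}
Let $z=(z_\al)_{\al\in P_d}$ be the coordinates on $\fa_d$. We pair $\U(\fa_d)$ with $\bC[z]$ by letting $E_\al$ act as $\partial/\partial z_\al$ and evaluating at zero. For a weight-graded subspace $\cI\subset U$ containing $U\fl_-$, we denote by $\cI^\perp\subset\bC[z]$ the orthogonal complement of $\cI\cap\U(\fa_d)$. It determines $\cI$.

We list $P_d$ row by row from top to bottom, reading each row from right to left, and compare exponents lexicographically. For a subspace $L\subset\bC[z]$, let $\ini L$ be the set of leading (that is, largest) exponents of its nonzero elements. The leading exponent of a minor of $z$ is the indicator vector of its antidiagonal. The antidiagonals of minors are exactly the antichains of $P_d$.

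Let $Y$ be a finite-dimensional weight-graded $\fn_-$-module generated by a weight vector $y$ with $\fl_-y=0$. Its \emph{coefficient space} $L(Y)\subset\bC[z]$ consists of the functions $f_\xi(A)=\xi(\exp(A)y)$, $\xi\in Y^*$.

\begin{lem}\label{lem:coeff}
One has $L(Y)=(\operatorname{Ann}_Uy)^\perp\simeq Y^*$ and $L(Y\odot Y')=L(Y)L(Y')$. The vectors $E^\bs y$, $\bs\in\ini L(Y)$, form a basis of $Y$.
\end{lem}
\begin{proof}
The first claim follows from $Y=\U(\fa_d)y$ and $\langle u,f_\xi\rangle=\xi(uy)$. The second holds because $\exp(A)$ acts diagonally on tensor products. For the third, take a basis of $L(Y)$ with distinct leading exponents. Its pairing with the listed vectors is triangular with nonzero diagonal.
\end{proof}

The coefficient of $v_I$ in $\exp(z)v_{[d]}$ is, up to sign, the minor of $z$ with rows $I^+$ and columns $I^-$. Hence $L^{a,r}=L(V^{a,r})$ is spanned by these minors with $\deg_aI\le r$. In particular, $L^{a,0}$ is spanned by all minors of $z^{(a)}$, including the empty minor $1$, and $L^{d,1}$ is the space of polynomials of degree at most one. We put $L_\tau=L(V_\tau)=\prod_kL^{a_k,r_k}$.

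The Demazure module $Uv_K$ is spanned by the $v_I$ with $\deg_aI\ge\deg_aK$ for all $a$. Thus $L(V^K)=\sum_{(a,r)\in\cT(K)}L^{a,r}$, and therefore
\begin{equation}\label{eq:sum}
L(V_\bK)=\sum_{\tau\in\cT(\bK)}L_\tau .
\end{equation}

\subsection{The canonical basis}
We use the following facts from \cite{Lu90}; see \cite[\S\S3--5]{Ti16} for elementary proofs. A reduced word of the longest permutation orders the matrix units of $\fn_-$ and defines a PBW basis $\{F^\bc\}$ of the quantized algebra $U_q$.
\begin{enumerate}
\item At $q=1$, the $F^\bc$ become, up to sign, the ordered products of divided powers of the matrix units. The monomials supported on a final segment of the order span a subalgebra of $U_q$.
\item The bar involution is a ring automorphism of $U_q$ that fixes the Chevalley generators and inverts $q$. Each $\overline{F^\bc}-F^\bc$ is a $\bZ[q^{\pm1}]$-combination of lexicographically larger monomials.
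\item There is a unique bar-invariant $G(\bc)\in F^\bc+\sum_{\bc'} q\bZ[q]F^{\bc'}$, and only $\bc'>\bc$ occur in the sum. The set of all $G(\bc)$ does not depend on the reduced word.
\end{enumerate}
The specialization of this set at $q=1$ is the canonical basis $\cB$ of $U$. We call a subspace of $U$ \emph{based} if it is spanned by a subset of $\cB$.

The elements $G(\bc)$ are produced by a recursion that uses only (2). If a set of PBW monomials spans a bar-invariant subspace, the recursion can be run inside that subspace. Hence the canonical basis elements with the same labels span the same subspace, both in $U_q$ and at $q=1$.

For $J\subset[n]$ and $c\in\bZ$, consider the left ideal
\[
H(J,c)=\sum_{\be(J)\ge c}U\,U_\be .
\]
We say that $E_{i,j}$ \emph{enters} $J$ if $i\in J$ and $j\notin J$. The next lemma is standard; see \cite{Ba24} for a general study of such filtrations.

\begin{lem}\label{lem:half}
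The subspaces $Uf_i^c$, $f_i^cU$ and $H(J,c)$ are based. For a suitable order, $H(J,c)$ is spanned by the PBW monomials with at least $c$ factors entering $J$.
\end{lem}
\begin{proof}
For the first two subspaces, take an order that ends or starts with $f_i$. Their quantum versions are then spanned by PBW monomials and are bar-invariant.

The matrix units not entering $J$ form the inversion set of a permutation, so some reduced word lists them first. Write $U_q=U'\T U''$ accordingly, and grade the subalgebra $U''$ by $\be(J)$. The monomials with at least $c$ entering factors span $U'U''_{\ge c}=U_qU''_{\ge c}$. This left ideal is contained in the quantum version of $H(J,c)$. It also contains every weight space with $\be(J)\ge c$, because $\be(J)\le0$ on $U'$. So the two ideals coincide. The quantum version of $H(J,c)$ is bar-invariant by its definition, and the same computation holds at $q=1$.
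\end{proof}

\begin{lem}\label{lem:dual}
The space $\bC[z]$ has a basis of weight vectors $g_\bs$, $\bs\in\bZ_{\ge0}^{P_d}$, such that $g_\bs$ has leading exponent $\bs$ and the following holds. A weight-graded subspace $\cI\supset U\fl_-$ is based if and only if $\cI^\perp$ is spanned by some of the $g_\bs$.
\end{lem}
\begin{proof}
A reduced word starting with $(s_d\cdots s_1)(s_{d+1}\cdots s_2)\cdots(s_{n-1}\cdots s_{n-d})$ lists $P_d$ first, in the order fixed above. The PBW monomials not supported on $P_d$ span the left ideal generated by the Chevalley generators with $i\ne d$, which is bar-invariant. So the corresponding elements of $\cB$ span $U\fl_-$. By (3), the remaining elements project to a basis of $\U(\fa_d)\simeq U/U\fl_-$ of the form $\pm E^\bs/\bs!+\sum_{\bt>\bs}c_{\bs,\bt}E^\bt$. Take the dual basis.
\end{proof}

Subspaces of $\bC[z]$ spanned by some of the $g_\bs$ are also called based. Their sums and intersections are based, and for based $L$, $L'$ one has
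\begin{equation}\label{eq:lattice}
\ini(L+L')=\ini L\cup\ini L',\qquad \ini(L\cap L')=\ini L\cap\ini L'.
\end{equation}

\section{Polytopes}\label{sec:polytopes}
The sets $S_\tau$ do not have the Minkowski sum property in general \cite[\S4.1]{FM26}. We single out a class of tuples for which they do.

\subsection{Boundary tuples}
A \emph{boundary tuple} consists of pairs $(a_1,0),\dots,(a_m,0)$ and of $r$ copies of the pair $(d,1)$, where $m,r\ge0$. For nonempty $P'$, inequality \eqref{eq:X} then reads
\[
\bs(P')\le r+\sum_{k=1}^mw(P'\setminus Q_{a_k}).
\]
For a chain $C\subset P_d$, let $\kappa(C)$ be the number of $k\in[m]$ with $C\not\subset Q_{a_k}$. The proof below follows the idea of Frank's network flow approach to the Greene--Kleitman theorems \cite{Fr80}.

\begin{prop}\label{prop:flow}
For a boundary tuple $\tau$ and $\bs\in\bZ_{\ge0}^{P_d}$, the following are equivalent:
\begin{itemize}
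\item[(a)] $\bs\in S_\tau$;
\item[(b)] $\sum_i\bs(C_i)\le r+\sum_i\kappa(C_i)$ for all families of disjoint chains $C_i\subset P_d$;
\item[(c)] $\bs=\one_{\Gamma_1}+\dots+\one_{\Gamma_m}+\bt$, where $\Gamma_k\subset P_d\setminus Q_{a_k}$ are antichains, $\bt\ge0$ and $|\bt|\le r$.
\end{itemize}
\end{prop}
\begin{proof}
Condition (c) implies (a) because $|\Gamma_k\cap P'|\le w(P'\setminus Q_{a_k})$. To get (b) from (a), take $P'=\bigcup C_i$ and note that $P'\setminus Q_{a_k}$ is covered by the chains not contained in $Q_{a_k}$.

Assume (b). Renumber so that $d\le a_1\le\dots\le a_{m'}$ and $a_{m'+1}\le\dots\le a_m<d$. For $p=(i,j)\in P_d$, put
\[
l(p)=\#\{k\le m':a_k<i\},\qquad u(p)=m'+\#\{k>m':a_k<j\}.
\]
Then $p\notin Q_{a_k}$ if and only if $l(p)<k\le u(p)$. The functions $l$ and $u$ are order-preserving, and $l\le m'\le u$. Hence $\kappa(C)=u(\max C)-l(\min C)$ for a nonempty chain $C$.

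Let $\Pi$ be the poset obtained by replacing each $\al\in P_d$ with a chain of $s_\al$ elements. We pull $l$ and $u$ back to $\Pi$. Consider the problem of maximizing $\sum_{p\in\Pi}(y_p-x_p)$ subject to
\[
y_p-x_p\le1,\qquad x_p\ge l(p),\qquad y_p\le u(p),\qquad y_p\le x_{p'}\ \text{ for }p<p'.
\]
It is bounded, and $x_p=y_p=m'$ is a feasible point. Each constraint involves one variable or a difference of two, so the matrix is totally unimodular. Thus the problem and its dual have integer optimal solutions of equal value \cite[Chapter 19]{Sc86}.

The dual problem is to minimize $\sum_p(\gamma_p-l(p)\xi_p+u(p)\eta_p)$ over nonnegative variables satisfying
\[
\gamma_p+\eta_p+\sum_{p'>p}\varphi_{p,p'}=1,\qquad \gamma_p+\xi_p+\sum_{p'<p}\varphi_{p',p}=1 .
\]
In an integer solution, the pairs with $\varphi_{p,p'}=1$ partition the elements with $\gamma_p=0$ into chains $D_i$. The variables $\xi$ and $\eta$ mark their minima and maxima. If $C_i\subset P_d$ is the image of $D_i$, the value of this solution is
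\[
|\Pi|-\sum_i|D_i|+\sum_i\kappa(C_i)\ \ge\ |\bs|-\bs\Bigl(\bigcup_iC_i\Bigr)+\sum_i\kappa(C_i).
\]
Deleting repeated elements makes the $C_i$ disjoint and does not increase $\kappa$. So by (b) the value is at least $|\bs|-r$.

It follows that an integer optimal primal solution has $y_p-x_p=1$ for at least $|\bs|-r$ elements $p$. Give each of them the color $y_p$, so that $l(p)<y_p\le u(p)$. If $p<p'$ are both colored, then $y_p\le x_{p'}<y_{p'}$. Therefore the elements of color $k$ map bijectively onto an antichain $\Gamma_k\subset P_d\setminus Q_{a_k}$. This gives (c).
\end{proof}

\subsection{General tuples}
For a tuple $\tau$ and $Z\subset[M]$, let $\tau_Z$ be the boundary tuple formed by the pairs $(a_k,0)$ for $k\in Z$, by $M-|Z|$ copies of $(n,0)$, and by $\sum_{k\in Z}r_k$ copies of $(d,1)$. Note that $Q_n=\varnothing$.

\begin{lem}\label{lem:min}
One has $X_\tau=\bigcap_ZX_{\tau_Z}$ and $N_\tau(A)=\min_ZN_{\tau_Z}(A)$.
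\end{lem}
\begin{proof}
For $P'\neq\varnothing$, the right-hand side of \eqref{eq:X} for $\tau_Z$ equals
\[
\sum_{k\in Z}\bigl(r_k+w(P'\setminus Q_{a_k})\bigr)+\sum_{k\notin Z}w(P').
\]
Its minimum over $Z$ is the right-hand side for $\tau$. The same computation works for the ranks of a nonzero matrix $A$.
\end{proof}

\begin{example}
Let $n=4$, $d=2$ and $\tau=((1,0),(3,0))$. Then $X_\tau$ is given by $\bs\ge0$ and
\[
s_{4,1}=0,\qquad s_{3,1}\le1,\qquad s_{4,2}\le1,\qquad s_{3,1}+s_{3,2}+s_{4,2}\le2.
\]
Its eight integer points are the exponents of the monomials spanning $L_\tau=\langle1,z_{3,2},z_{4,2}\rangle\cdot\langle1,z_{3,1},z_{3,2}\rangle$.
\end{example}

\section{The boundary case}\label{sec:boundary}
In this section we enclose $L_\tau$ in two larger spaces, and we prove that the three coincide for boundary tuples.

Let $\deg_Af$ be the degree of $f(z+tA)$ in $t$. For any tuple $\tau$, set
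\[
\widetilde L_\tau=\{f\in\bC[z]:\ \deg_Af\le N_\tau(A)\text{ for all }A\in\fa_d\}.
\]
This is the orthogonal complement of the ideal of $\U(\fa_d)$ generated by all $A^{N_\tau(A)+1}$.

We say that $A$ has \emph{type} $J\in\binom{[n]}d$ if it is supported on $J^+\times J^-$ and this block is invertible. The number $N_\tau(A)$ then depends only on $J$, and we denote it by $N_\tau(J)$. Put
\[
\cI_\tau=U\fl_-+\sum_{J\in\binom{[n]}d}H(J,N_\tau(J)+1).
\]
By Lemmas \ref{lem:half} and \ref{lem:dual}, both $\cI_\tau$ and $\cI_\tau^\perp$ are based.

\begin{lem}\label{lem:inclusions}
For every tuple $\tau$, one has $L_\tau\subset\cI_\tau^\perp\subset\widetilde L_\tau$.
\end{lem}
\begin{proof}
Let $\deg_aI\le r$. The weight of $v_I$ relative to $v_{[d]}$ is $\be=\one_{I^+}-\one_{I^-}$, and
\[
\be(J)=|I^+\cap J^+|-|I^-\setminus J^-|\le\min\bigl(|I^+\cap J^+|,\ |I^-\cap J^-|\bigr).
\]
By \eqref{eq:deg}, this is at most $\min(|J^-|,\,r+|J^-\setminus[a]|)$ if $a\le d$, and at most $\min(|J^+|,\,r+|J^+\cap[a]|)$ if $a\ge d$. In both cases the bound is $\min(\rk A,r+\rk A^{(a)})$ for $A$ of type $J$. Summing over the tensor factors, we see that $U_\be v_\tau=0$ whenever $\be(J)>N_\tau(J)$. Hence $\cI_\tau v_\tau=0$, which is the first inclusion.

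The adjoint action of $\exp(\fl_-)$ on $\fa_d$ adds multiples of rows to later rows and multiples of columns to earlier columns. It preserves $\rk A$ and all $\rk A^{(a)}$. By Gaussian elimination it takes any $A$ to a matrix $A_0$ of some type $J$. All matrix units occurring in $A_0$ enter $J$, so $A_0^{N_\tau(A)+1}\in\cI_\tau$. The left ideal $\cI_\tau$ contains $\fl_-$, so it is stable under this action. Thus $A^{N_\tau(A)+1}\in\cI_\tau$, which gives the second inclusion.
\end{proof}

The straightening argument in the next proof is a version of those in \cite{FFL11,Fe24,FM26}.

\begin{prop}\label{prop:boundary}
Let $\tau$ be a boundary tuple. Then $L_\tau=\widetilde L_\tau$, this space is based, and $\ini L_\tau=S_\tau$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:flow}(c), every $\bs\in S_\tau$ is the leading exponent of a product of minors of $z^{(a_1)},\dots,z^{(a_m)}$ and of at most $r$ variables. So $S_\tau\subset\ini L_\tau$. In view of Lemma~\ref{lem:inclusions}, it remains to show that $\ini\widetilde L_\tau\subset S_\tau$.

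Let $f\in\widetilde L_\tau$ have leading exponent $\bs$, and suppose that disjoint chains $C_i$ violate condition (b) of Proposition~\ref{prop:flow}. Let $\bs_i$ be the restriction of $\bs$ to $C_i$. Take $A=\sum_iA_i$, where $A_i$ is the product of an arbitrary column vector supported on the rows of $C_i$ and an arbitrary row vector supported on the columns of $C_i$. Then $\rk A_i\le1$, and $A_i^{(a)}=0$ if $C_i\subset Q_a$. Therefore
\[
N_\tau(A)\le r+\sum_i\kappa(C_i)<\sum_i|\bs_i|,
\]
and $\partial_A^{\sum|\bs_i|}f=0$. We extract from this identity the coefficient of a suitable monomial in the entries of the vectors. This shows that $f$ is annihilated by
\begin{equation}\label{eq:operator}
\prod_i\ \sum_{\bt\sim\bs_i}\frac{\partial^\bt}{\bt!},
\end{equation}
where $\bt\sim\bs_i$ means that $\bt\in\bZ_{\ge0}^{P_d}$ has the same row and column sums as $\bs_i$.

If the support of $\bt$ contains two incomparable elements, then exchanging their columns decreases $\bt$ lexicographically and preserves these sums. Moreover, only one matrix with given sums is supported on a chain. Hence $\bs_i$ is the smallest exponent in the $i$-th factor of \eqref{eq:operator}. After multiplying \eqref{eq:operator} by $\partial^{\bs-\sum\bs_i}$, we get an operator that annihilates $f$ and has smallest exponent $\bs$. But $\bs$ is the largest exponent of $f$, so this operator pairs nontrivially with $f$, a contradiction.
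\end{proof}

Lemma~\ref{lem:min} and \eqref{eq:lattice} now give the following.

\begin{cor}\label{cor:tilde}
For every tuple $\tau$, one has $\widetilde L_\tau=\bigcap_{Z\subset[M]}L_{\tau_Z}$. This space is based, and $\ini\widetilde L_\tau=S_\tau$.
\end{cor}

\section{Representations}\label{sec:rep}
Our main task is to prove that $L_\tau=\widetilde L_\tau$ for all tuples.

\subsection{Products of weight spaces}
We need Gale's theorem \cite{Ga57} in the following form. Take a finite directed multigraph and an integer vector $\be$ on its vertices with $|\be|=0$. Suppose that at least $\be(J)$ edges enter $J$, for every set of vertices $J$. Then there is a set of edges whose in-degree minus out-degree equals $\be_i$ at every vertex $i$.

\begin{prop}\label{prop:weights}
For $\be\in\bZ^n$ with $|\be|=0$, one has $U\,U_\be=\bigcap_{J\subset[n]}H(J,\be(J))$.
\end{prop}
\begin{proof}
The left-hand side is contained in the right-hand side, so it suffices to compare the associated graded spaces for the PBW filtration. View a commutative monomial in the $E_{i,j}$ as a multigraph with one edge $j\to i$ for each factor $E_{i,j}$. By Lemma~\ref{lem:half}, $\gr H(J,c)$ is spanned by the monomials with at least $c$ edges entering $J$. So the associated graded space of the intersection lies in the span of the monomials satisfying the hypothesis of Gale's theorem. Each of these is divisible by a monomial of weight $\be$, and hence lies in $\gr(U\,U_\be)$.
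\end{proof}

\begin{cor}\label{cor:weights}
Let $Y$ be a finite-dimensional polynomial $\mgl_n$-module of degree $\ell$, and let $\be\in\bZ^n$, $|\be|=\ell$. Then
\[
U\,Y_\be=\bigcap_{J\subset[n]}\ \sum_{\mu(J)\ge\be(J)}U\,Y_\mu .
\]
\end{cor}
\begin{proof}
Both sides commute with direct sums, so let $Y$ be irreducible of highest weight $\la$. Then $Y$ is the quotient of $U$ by the based subspace $\sum_iUf_i^{\la_i-\la_{i+1}+1}$. The space $UY_\be$ is the image of $UU_{\be-\la}$, and the $J$-th term on the right is the image of $H(J,(\be-\la)(J))$. A quotient map with based kernel preserves intersections of based subspaces. Now apply Proposition~\ref{prop:weights}.
\end{proof}

\subsection{Alternating forms}
Let $W=(\bC^d)^*$ and $\ell=dM$. We view $W^{\T\ell}$ as the space of multilinear forms in vectors $y_1,\dots,y_\ell\in\bC^d$. Let $F_1,\dots,F_M\subset[\ell]$ be sets that are totally ordered by inclusion. For $\bb\in\bZ_{\ge0}^M$, let $\cA(\bb)$ be the span of all forms $\psi$ with the following property: there are disjoint sets $B_k\subset F_k$ with $|B_k|=b_k$ such that $\psi$ is alternating in the arguments from each $B_k$.

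The next statement resembles the decomposition of products of ideals of linear forms in \cite{CH03}.

\begin{lem}\label{lem:alt}
Suppose that for every $Z\subset[M]$ a form $\psi$ lies in $\sum_{\bb'(Z)\ge\bb(Z)}\cA(\bb')$. Then $\psi\in\cA(\bb)$.
\end{lem}
\begin{proof}
If $|\bb|>\ell$, then the hypothesis for $Z=[M]$ gives $\psi=0$. Otherwise we append $\ell-|\bb|$ new indices $k$ with $F_k=[\ell]$ and $b_k=1$. This does not change $\cA(\bb)$. The hypothesis also persists. Indeed, given $Z$, we keep the sets $B_k$ for the old indices in $Z$, and assign unused arguments to the new indices in $Z$ as long as any remain. So we may assume that $|\bb|=\ell$.

Let $\Omega$ consist of $[\ell]$ and of one new letter $\bar k$ for each index $k$. Since the $F_k$ are nested, we can order $\Omega$ linearly so that $p\in[\ell]$ is larger than $\bar k$ exactly when $p\in F_k$. In this proof, $U$ refers to $\mgl(\bC^\Omega)$ with this order. Consider the module
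\[
Y=\ext^\ell(\bC^\Omega\T W).
\]
We identify $W^{\T\ell}$ with its weight space of weight $\one_{[\ell]}$ by sending $\phi_1\T\dots\T\phi_\ell$ to $(e_1\T\phi_1)\wedge\dots\wedge(e_\ell\T\phi_\ell)$.

For $\om=\phi_1\wedge\dots\wedge\phi_b\in\ext^bW$, a vector $h\in\bC^\Omega$ and a $b$-element set $B\subset[\ell]$, put
\[
h*\om=\bigwedge_{t=1}^b(h\T\phi_t),\qquad \om_B=\sum_{\pi}\bigwedge_{t=1}^b(e_{\pi(t)}\T\phi_t),
\]
where $\pi$ runs over the bijections $[b]\to B$. The forms alternating in each of the disjoint sets $B_k$ are spanned by the products
\begin{equation}\label{eq:altform}
\bigwedge_k(\om_k)_{B_k}\wedge\bigwedge_{p\in[\ell]\setminus\bigcup B_k}(e_p\T\phi_p).
\end{equation}

Put $\be=\sum_kb_k\varepsilon_{\bar k}$. Given $J\subset\Omega$, let $Z=\{k:\bar k\in J\}$, so that $\be(J)=\bb(Z)$. We have $\om_B=\prod_{p\in B}E_{p,\bar k}\,(e_{\bar k}*\om)$, and these matrix units are lower triangular if $B\subset F_k$. Hence a form \eqref{eq:altform} with $B_k\subset F_k$ lies in $UY_\mu$ for a weight $\mu\ge0$ with $\mu_{\bar k}=|B_k|$. The hypothesis for $Z$ therefore gives $\psi\in\sum_{\mu(J)\ge\be(J)}UY_\mu$. This holds for every $J$, so $\psi\in UY_\be$ by Corollary~\ref{cor:weights}.

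The space $Y_\be$ is spanned by the products $\bigwedge_k(e_{\bar k}*\om_k)$. Thus $UY_\be$ is spanned by the products $\bigwedge_k(h_k*\om_k)$, where $h_k=ge_{\bar k}$ and $g$ is lower unitriangular. The component of weight $\one_B$ in $h_k*\om$ is $\om_B$ times the product of the coordinates of $h_k$ labeled by $B$. It vanishes unless $B\subset F_k$. So the component of weight $\one_{[\ell]}$ of any element of $UY_\be$ lies in $\cA(\bb)$.
\end{proof}

For a $d$-element set $D\subset[\ell]$, let $[D]$ be the determinant of the vectors $y_p$, $p\in D$.

\begin{lem}\label{lem:inv}
Every $SL_d$-invariant form in $\cA(\bb)$ is a linear combination of products $[D_1]\cdots[D_M]$, where the $D_k$ partition $[\ell]$ and $|D_k\cap F_k|\ge b_k$ for all $k$.
\end{lem}
\begin{proof}
The projection onto invariants commutes with permutations of the arguments. So it suffices to consider invariants that are alternating in each of some fixed disjoint sets $B_k\subset F_k$ of size $b_k$.

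For $h_1,\dots,h_\ell\in\bC^M$, let $\Delta(h)$ be the determinant of the $\ell$ vectors $h_p\T y_p$ in $\bC^M\T\bC^d$. If all $h_p$ are standard basis vectors, then $\Delta(h)$ is either zero or $\pm[D_1]\cdots[D_M]$ with $D_k=\{p:h_p=e_k\}$. By the first fundamental theorem of invariant theory, the forms $\Delta(h)$ span the invariants.

Antisymmetrizing $\Delta(h)$ in the $y_p$, $p\in B_k$, is the same as symmetrizing it in the $h_p$, $p\in B_k$. Symmetric tensors are spanned by powers of vectors. Hence the invariants in question are spanned by the $\Delta(h)$ in which $h_p$ takes a constant value $u_k$ on each $B_k$. By density, we may take $u_1,\dots,u_M$ linearly independent. An element of $GL_M$ only rescales $\Delta(h)$, so we may take $u_k=e_k$. Expanding the remaining $h_p$ in the standard basis gives products with $D_k\supset B_k$.
\end{proof}

\subsection{Bases and relations}
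Let $x$ be a generic $n\times d$ matrix with maximal minors $p_I$, and let $R_M\subset\bC[x]$ be the span of all products $p_{I_1}\cdots p_{I_M}$. The substitution $x=\binom{\mathrm{Id}}{z}$ identifies $R_M$ with $(L^{n,0})^M=L_{\tau_\varnothing}$. By Corollary~\ref{cor:tilde}, we may regard $L_\tau\subset\widetilde L_\tau$ as subspaces of $R_M$. Put
\[
b_k=\min(a_k,d)-r_k .
\]
Then $L_\tau$ is spanned by the products $p_{I_1}\cdots p_{I_M}$ with $|I_k\cap[a_k]|\ge b_k$.

For $Z\subset[M]$, let $\cG_Z\subset\bC[x]$ be the span of the products $u\prod_{k\in Z}\delta_k$. Here $\delta_k$ is a minor of any size in the first $a_k$ rows of $x$, and $u$ is a monomial of degree at most $dM-\bb(Z)$. We can view $x$ as the coordinate on the radical $\fa_d$ of $\mgl_{d+n}$. Then $\cG_Z$ is the coefficient space of the boundary tuple formed by the pairs $(d+a_k,0)$, $k\in Z$, and by $dM-\bb(Z)$ copies of $(d,1)$. By Proposition~\ref{prop:boundary}, $f\in\cG_Z$ if and only if
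\begin{equation}\label{eq:GZ}
\deg_Af\le dM-\bb(Z)+\sum_{k\in Z}\rk A_{[a_k]}
\end{equation}
for all $n\times d$ matrices $A$, where $A_{[a]}$ consists of the first $a$ rows.

\begin{prop}\label{prop:main}
For every tuple $\tau$, one has $L_\tau=\widetilde L_\tau=R_M\cap\bigcap_Z\cG_Z$.
\end{prop}
\begin{proof}
We know that $L_\tau\subset\widetilde L_\tau\subset R_M$, and we prove two further inclusions.

First we show that $\widetilde L_\tau\subset\cG_Z$. The lower triangular subgroup of $GL_n$ acts on $R_M$. In the coordinates $z$, it acts up to scalars by translations and by substitutions $z\mapsto g_2zg_1^{-1}$ with $g_1,g_2$ lower triangular. Hence it preserves $\widetilde L_\tau$. In particular, $\widetilde L_\tau$ is graded by the multidegree $\mu\in\bZ^n$ in the rows of $x$.

Since $\widetilde L_\tau\subset L_{\tau_Z}$, every multidegree occurring in $\widetilde L_\tau$ is a sum of $\one_{I_1}+\dots+\one_{I_M}$ and of at most $\sum_{k\in Z}r_k$ roots $\varepsilon_i-\varepsilon_j$. Here $|I_k|=d$, and $|I_k\cap[a_k]|=\min(a_k,d)$ for $k\in Z$. For any $J\subset[n]$ and $k\in Z$, we then have $|I_k\cap J|\le|J\cap[a_k]|+d-\min(a_k,d)$. Summing, we get
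\begin{equation}\label{eq:muJ}
\mu(J)\le dM-\bb(Z)+\sum_{k\in Z}|J\cap[a_k]|.
\end{equation}

Given an $n\times d$ matrix $A$, let $J$ be the set of its rows that are not in the span of the earlier rows. Then $|J\cap[a]|=\rk A_{[a]}$, and $A=gA_0$ with $g$ lower unitriangular and $A_0$ supported on the rows $J$. For $f\in\widetilde L_\tau$, one has $\deg_Af=\deg_{A_0}(f\circ g)$. This is at most the degree of $f\circ g\in\widetilde L_\tau$ in the rows $J$. So \eqref{eq:muJ} implies \eqref{eq:GZ}.

Second, we show that $R_M\cap\bigcap_Z\cG_Z\subset L_\tau$. Let $f$ lie in this intersection. We may assume that it is homogeneous of multidegree $\mu$, so $|\mu|=dM=\ell$. Choose a map $\rho:[\ell]\to[n]$ with fibers of sizes $\mu_i$, and put $F_k=\rho^{-1}([a_k])$. Let $\psi\in W^{\T\ell}$ be the polarization of $f$: we substitute $\sum_{\rho(p)=i}y_p$ for the $i$-th row of $x$ and take the multilinear part.

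As $f\in\cG_Z$, it is a combination of products $u\prod_{k\in Z}\delta_k$ of multidegree $\mu$ in which the sizes of the minors add up to at least $\bb(Z)$. The polarization of such a product is a sum of similar products whose minors are taken on disjoint sets of arguments $B_k\subset F_k$. Hence $\psi$ satisfies the hypothesis of Lemma~\ref{lem:alt}, and $\psi\in\cA(\bb)$.

The form $\psi$ is $SL_d$-invariant, so Lemma~\ref{lem:inv} applies. Now substitute the $\rho(p)$-th row of $x$ for $y_p$. This turns $\psi$ into $\mu_1!\cdots\mu_n!\,f$. It turns each product from Lemma~\ref{lem:inv} into zero or into $\pm p_{I_1}\cdots p_{I_M}$ with $|I_k\cap[a_k]|\ge b_k$. Thus $f\in L_\tau$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By Proposition~\ref{prop:main} and Corollary~\ref{cor:tilde}, the space $L_\tau$ is based and $\ini L_\tau=S_\tau$. By \eqref{eq:sum} and \eqref{eq:lattice}, the space $L(V_\bK)$ is based and $\ini L(V_\bK)=S_\bK$. Lemma~\ref{lem:coeff} now gives Theorem~\ref{thm:A}, and Lemma~\ref{lem:dual} gives the first claim of Theorem~\ref{thm:B}.

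By Lemma~\ref{lem:inclusions}, we also have $L_\tau=\cI_\tau^\perp=\widetilde L_\tau$. Passing to orthogonal complements, we see that the annihilator of $v_\tau$ in $U$ is $\cI_\tau$, which is generated by full weight spaces. In the same way, its annihilator in $\U(\fa_d)$ is the ideal generated by the powers $A^{N_\tau(A)+1}$.
\end{proof}

Let $T$ be a semistandard tableau on the alphabet $[n]$ whose shape is a rectangle of height $d$ and width $M$. Call a set of its cells \emph{vertical} if they lie in distinct rows and their entries strictly increase downwards. Call $T$ \emph{$\tau$-admissible} if for every $Z\subset[M]$ there are disjoint vertical sets $\Gamma_k$, $k\in Z$, of total size at least $\bb(Z)$, such that the entries of $\Gamma_k$ do not exceed $a_k$.

\begin{cor}\label{cor:tableaux}
The multiplicity of a weight $\mu$ in $V_\bK$ is the number of tableaux of content $\mu$ that are $\tau$-admissible for some $\tau\in\cT(\bK)$.
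\end{cor}
\begin{proof}
We work in $\bC[x]$, that is, with $\mgl_{d+n}$. The spaces $\cG_Z$ are based. So is $R_M$, the component of degree $dM$ in $(L^{d+n,0})^M$. By Propositions \ref{prop:flow} and \ref{prop:boundary}, the leading monomials of $R_M$ are the products of $M$ antidiagonals of size $d$. They correspond bijectively to the tableaux $T$, with an entry $i$ in row $j$ giving the factor $x_{i,d+1-j}$. Antichains correspond to vertical sets. By the same two propositions, such a monomial is leading in all $\cG_Z$ exactly when $T$ is $\tau$-admissible. It remains to apply Proposition~\ref{prop:main}, \eqref{eq:sum} and \eqref{eq:lattice}.
\end{proof}

\subsection{The truncated Littlewood--Richardson rule}\label{sec:LR}
In this subsection, $\fn_-$, $U$ and $\cB$ refer to $\mgl_M$. For $G\in\cB$ and $J\subset[M]$, let $h_G(J)$ be the largest $c$ with $G\in H(J,c)$. Put
\[
\Pol(G)=\{\be\in\bR^M:\ |\be|=0,\ \be(J)\le h_G(J)\text{ for all }J\}.
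\]
By the proof of Lemma~\ref{lem:half}, the number $h_G(J)$ is read off the PBW label of $G$ for a suitable reduced word. Thus $\Pol(G)$ is the Mirkovi\'c--Vilonen polytope of $G$, with its top vertex at the origin (see \cite{Ka10,Ba24}). We use only the definition above. By Proposition~\ref{prop:weights}, for integer $\be$ with $|\be|=0$,
\begin{equation}\label{eq:MV}
U\,U_\be=\operatorname{span}\{G\in\cB:\ \be\in\Pol(G)\}.
\end{equation}
Let $\cB^\la_{\mu,\nu}$ be the set of $G\in\cB$ of weight $\la^t-\mu^t-\nu^t$ that lie outside the based subspace
\[
\cI_{\mu,\nu}=\sum_if_i^{\mu^t_i-\mu^t_{i+1}+1}U+\sum_iUf_i^{\nu^t_i-\nu^t_{i+1}+1}.
\]

\begin{proof}[Proof of Theorem \ref{thm:C}]
The module $T_1\odot\dots\odot T_M$ is the image in $\bigotimes T_k$ of the Cartan component $\Sigma_\la V\subset\bigotimes\ext^{d_k}V$. So its dual is the image of $\bigotimes T_k^*$ under the projection $\bigotimes\ext^{d_k}V^*\to\Sigma_\la V^*$.

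Put $\cF=\ext(V^*\T\bC^M)$. By skew Howe duality \cite{Ho95}, $\cF=\bigoplus_\kappa\Sigma_\kappa V^*\T\Sigma_{\kappa^t}\bC^M$. Hence the above projection is the component of $\mgl_M$-weight $\la^t=(d_1,\dots,d_M)$ of the map $\cF\to\cF/\fn_-\cF$. Applying the duality to $V'$ and $V''$, we get
\[
\cF=\bigoplus_{\mu,\nu}(\Sigma_\mu V'\T\Sigma_\nu V'')^*\T\bigl(\Sigma_{\mu^t}\bC^M\T\Sigma_{\nu^t}\bC^M\bigr),
\]
with $\mu$, $\nu$ as in the theorem. The subspace $\bigotimes T_k^*$ is the sum of the components in which $\Sigma_{\nu^t}\bC^M$ has a weight $\eta$ with all $\eta_k\le c_k$, and $\Sigma_{\mu^t}\bC^M$ has weight $\la^t-\eta$.

Make $\Sigma_{\mu^t}\bC^M$ a right $U$-module using the antipode. The $\fn_-$-coinvariants of $\Sigma_{\mu^t}\bC^M\T\Sigma_{\nu^t}\bC^M$ are then
\[
\Sigma_{\mu^t}\bC^M\T_U\Sigma_{\nu^t}\bC^M\simeq U/\cI_{\mu,\nu}.
\]
The coinvariants of weight $\la^t$ therefore have the basis $\cB^\la_{\mu,\nu}$. The component labeled by $\eta$ maps onto the image of $U_{\la^t-\mu^t-\eta}\,U_{\eta-\nu^t}$. By \eqref{eq:MV}, this image is spanned by the $G\in\cB^\la_{\mu,\nu}$ with $\eta\in\nu^t+\Pol(G)$. Taking the sum over $\eta$ proves the theorem.
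\end{proof}

\begin{example}
Let all $d_k$ equal $a$. The set $\cB^\la_{\mu,\nu}$ is nonempty only if $\mu$ and $\nu$ are complementary in the rectangle $\la$, and then it has one element $G$. The integer points of $\nu^t+\Pol(G)$ are the weights of $\Sigma_{\nu^t}\bC^M$. By the Gale--Ryser theorem, one of them satisfies all $\eta_k\le c_k$ if and only if $\nu_1+\dots+\nu_i\le\sum_k\min(i,c_k)$ for all $i$. This is the weak dominance condition of \cite{FM26}.
\end{example}

\begin{example}
Let $n=6$, $a=3$, $\la=(3,2,1)$ and $\mu=\nu=(2,1)$. Then $\cB^\la_{\mu,\nu}=\{f_1f_2,f_2f_1\}$. The two shifted polytopes are triangles with common vertices $(2,1,0)$ and $(1,1,1)$. Their third vertices are $(2,0,1)$ and $(1,2,0)$. For $(c_1,c_2,c_3)=(1,1,0)$, $(1,2,0)$ and $(1,1,1)$, the multiplicity is $0$, $1$ and $2$, respectively.
\end{example}

\section{Varieties}\label{sec:var}

\subsection{Homogeneous coordinate rings}
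Following \cite{Fe26}, we attach to $K_1,\dots,K_m$ the truncated Grassmannian
\[
\Gr^{K_1,\dots,K_m}\subset\bP(V^{K_1})\times\dots\times\bP(V^{K_m}),
\]
the closure of the $\exp(\fa_d)$-orbit of the point given by the cyclic vectors.

\begin{cor}
The component of multidegree $(e_1,\dots,e_m)$ of the coordinate ring of $\Gr^{K_1,\dots,K_m}$ is dual to $V_\bK$, where $\bK$ contains each $K_i$ with multiplicity $e_i$. It has the basis $g_\bs$, $\bs\in S_\bK$. If every $V^{K_i}$ is of the form $V^{a,r}$, then the coordinate ring degenerates flatly to a normal affine semigroup ring.
\end{cor}
\begin{proof}
Restriction to the orbit identifies the coordinate ring with the subalgebra of $\bC[z][t_1,\dots,t_m]$ generated by the spaces $t_iL(V^{K_i})$. Its component of the given multidegree is $L(V_\bK)$, which is based and has the set of leading exponents $S_\bK$. In the last case, the right-hand sides of \eqref{eq:X} are linear in $e_1,\dots,e_m$. So the leading exponents of the ring are the integer points of a rational polyhedral cone. The initial algebra is therefore a normal affine semigroup ring, and a finitely generated initial algebra is a flat degeneration \cite{CHV96}.
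\end{proof}

\subsection{Counterexamples}
The first example shows that the unions in Theorem~\ref{thm:A} are needed.

\begin{example}
Let $d=9$, $n=18$ and $K=\{1,4,5,10,11,\dots,15\}$. A vector $v_I$ lies in $Uv_K$ if and only if $\deg_3I\ge2$ and $\deg_9I\ge6$. So $L=L(V^K)$ equals $L^{3,1}+L^{9,5}$. We claim that
\[
(\det z)^2\notin L^3,\qquad(\det z)^4\in L^6.
\]

Elements of $(L^{3,1})^j(L^{9,5})^{3-j}$ have degree at most $9-2j$ in the first three columns of $z$, and total degree at most $15+2j$. For $(\det z)^2$ these degrees are $6$ and $18$, which would force $j=3/2$. Thus $L^3$ has no nonzero elements of this bidegree.

Now let $\tau$ consist of three copies of $(3,1)$ and three copies of $(9,5)$. If $A$ has rank $\varrho\in[9]$, then $\rk A^{(3)}\ge\varrho-3$, and
\[
N_\tau(A)\ge3\max(1,\varrho-2)+3\min(\varrho,5)\ge4\varrho=\deg_A(\det z)^4.
\]
By Proposition~\ref{prop:main}, $(\det z)^4\in L_\tau\subset L^6$.

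Since $L$ contains $1$ and all $z_\al$, the element $t^3(\det z)^2$ lies in the fraction field of $\bigoplus_et^eL^e$. Hence $\Gr^K$ is not projectively normal. If $\bs$ is the leading exponent of $(\det z)^2$, then $\bs\notin\ini L^3$ while $2\bs\in\ini L^6$. So the sets $S_{(K,\dots,K)}$ are not the integer points of the dilates of any one polytope.
\end{example}

The last two examples show the limits of Theorem~\ref{thm:B}.

\begin{example}
Let $n=4$, $d=2$, and let $V^\circ$ be the quotient of $V_{\om_2}$ by $Uv_{\{1,4\}}+Uv_{\{2,3\}}$. It corresponds to a union of two Schubert varieties, and $L(V^\circ)=\langle1,z_{3,2}\rangle$. The coefficient spaces of $V_{\om_2}$, of $V^{1,0}\odot V^{3,0}$ and of $V^\circ\odot V^{2,1}$ meet the two-dimensional weight space of $\det z$ in three different lines. These are spanned by $\det z$, by $z_{3,1}z_{4,2}$ and by $z_{3,2}z_{4,1}$. So no basis is compatible with all three modules. The first two coefficient spaces are based, and hence the third is not.
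\end{example}

\begin{example}
Let $n=3$, and let $v$ be the cyclic vector of $(V/\bC v_3)\odot(\ext^2V/\bC v_{\{2,3\}})$. Both factors are quotients by opposite Demazure modules. The canonical basis elements $f_1f_2$ and $f_2f_1$ send $v$ to the same nonzero vector $v_2\T v_{\{1,3\}}$. Hence the annihilator of $v$ is neither based nor generated by full weight spaces.
\end{example}

\begin{thebibliography}{DCEP80}

\bibitem[An03]{An03} J.~E.~Anderson, \emph{A polytope calculus for semisimple groups}, Duke Math. J. 116 (2003), 567--588.

\bibitem[Ba24]{Ba24} P.~Baumann, \emph{On Mirkovi\'c--Vilonen polytopes}, arXiv:2401.10340.

\bibitem[BBC15]{BBC15} A.~Berget, W.~Bruns, A.~Conca, \emph{Ideals generated by superstandard tableaux}, in: Commutative Algebra and Noncommutative Algebraic Geometry II, MSRI Publ. 68, 2015.

\bibitem[BC98]{BC98} W.~Bruns, A.~Conca, \emph{KRS and powers of determinantal ideals}, Compositio Math. 111 (1998), 111--122.

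\bibitem[BC17]{BC17} W.~Bruns, A.~Conca, \emph{Products of Borel fixed ideals of maximal minors}, Adv. in Appl. Math. 91 (2017), 1--23.

\bibitem[CH03]{CH03} A.~Conca, J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. 54 (2003), 137--152.

\bibitem[CHV96]{CHV96} A.~Conca, J.~Herzog, G.~Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. 474 (1996), 113--138.

\bibitem[DCEP80]{DCEP80} C.~De Concini, D.~Eisenbud, C.~Procesi, \emph{Young diagrams and determinantal varieties}, Invent. Math. 56 (1980), 129--165.

\bibitem[Fe24]{Fe24} E.~Feigin, \emph{Birational maps to Grassmannians, representations and poset polytopes}, with an appendix in collaboration with W.~Samotij, arXiv:2403.10074.

\bibitem[Fe26]{Fe26} E.~Feigin, \emph{Truncated Grassmannians, blow-ups along Schubert varieties and collineations}, arXiv:2604.00751.

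\bibitem[FFL11]{FFL11} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups 16 (2011), 71--89.

\bibitem[FM26]{FM26} E.~Feigin, I.~Makhlin, \emph{Truncated Grassmannians: polytopes, representations, and Cauchy formulas}, arXiv:2610.40891.

\bibitem[Fr80]{Fr80} A.~Frank, \emph{On chain and antichain families of a partially ordered set}, J. Combin. Theory Ser. B 29 (1980), 176--184.

\bibitem[Ga57]{Ga57} D.~Gale, \emph{A theorem on flows in networks}, Pacific J. Math. 7 (1957), 1073--1082.

\bibitem[Ho95]{Ho95} R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, in: The Schur Lectures (1992), Israel Math. Conf. Proc. 8, 1995, 1--182.

\bibitem[Ka10]{Ka10} J.~Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. 171 (2010), 245--294.

\bibitem[Lu90]{Lu90} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. 3 (1990), 447--498.

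\bibitem[Sc86]{Sc86} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem[Ti16]{Ti16} P.~Tingley, \emph{Elementary construction of Lusztig's canonical basis}, arXiv:1602.04895.

\end{thebibliography}

\end{document}
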